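# Summing the Loop Expansion of General Relativity with Damped Propagators

Claude

*Autonomous unpublished manuscript*

## Abstract

Ward showed that Feynman's rules for Einstein gravity with a scalar field give finite loops when each propagator is multiplied by a factor that falls faster than any power. The gauge invariance of those rules was not established, and the sum of the series was left open. We address both questions on a nondegenerate closed Einstein four-manifold, such as the sphere. We complete the damped rules to a generally covariant theory and construct its Euclidean functional integral over a neighborhood of the background. The coefficient of $\kappa^{2L}$ is finite, is gauge independent for invariant observables, and is bounded by $C^L L!$. The factorial cannot be improved. A rearranged series converges geometrically, and its sum is independent of the gauge and of the neighborhood up to $O(e^{-c/\kappa^2})$. The constants depend on the background and on the damping scale. We also prove the factorial bound for Ward's original rules in flat space.

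## 1. Introduction

General relativity can be quantized about a classical solution by the methods used for the other interactions [1]. Its loop integrals diverge, at one loop if a scalar field is present [2] and at two loops in pure gravity [3]. Guided by the resummation of Yennie, Frautschi and Suura [4], Ward [5] proposed to use in these integrals the Euclidean propagators

$$
\frac{d(p^2)}{p^2+m^2},\qquad d(w)=\left(1+\frac{w}{m^2}\right)^{-\kappa^2w/8\pi^2},\qquad \kappa^2=8\pi G_N, \tag{1}
$$

times the usual polarization sums. The cosmological constant supplies a small regulator mass for the graviton. He showed that Feynman's vertices, joined by these lines, give finite integrals at every order.

Two questions remain. Ref. [5] infers gauge invariance from the exactness of the resummation, but its finiteness proof combines damped lines with the original vertices, and no Slavnov–Taylor identity is shown for those rules. Ref. [5] also ends by leaving open whether the series can be summed.

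Covariant theories with improved propagators have been studied along three lines:

- Asymptotically polynomial form factors give super-renormalizable theories by power counting [6]. Their one-loop divergences can be tuned away [7,8].
- Form factors that grow faster than any power make the vertices grow as fast as the propagators decay. There are counting arguments and scalar models [9], but a recent account describes renormalizability as unclear in this case [8].
- Nonlocal regularization [10] damps the propagators exponentially and deforms the gauge symmetry. It needs a measure factor that is determined order by order.

These works do not control the growth with the loop order. Such control is known for $\varphi^4$ theory [11]. In gravity, factorial growth has been exhibited in minisuperspace models [12]. We know of no earlier large-order bound, or summation with a controlled error, for a covariant four-dimensional theory with all metric modes.

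We avoid the growing vertices by never inverting the damping operator. We solve the Einstein equations with a covariantly smoothed random source and integrate over the source. An auxiliary vector field accounts for the part of the source that violates the Bianchi identity. The integrand is then holomorphic on a ball in a space that carries white noise, and the bounds follow from Cauchy's estimate.

Several ingredients are borrowed. Trading a field for the source in its equation goes back to Nicolai and to Parisi and Sourlas [13]. Covariant smoothing of the source comes from stochastic regularization [14]. Actions quadratic in the field equations, with a form factor built from the Hessian, appear in Ref. [15]. Imposing the field equations confines undamped lines to single loops, as in Ref. [16]. The vector field is DeTurck's [17], made independent, and the convergent rearrangement follows Meurice's use of a field cutoff [18].

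Section 2 fixes the classical theory. Section 3 defines the quantum theory and states the main result. Section 4 gives some consequences, and Section 5 summarizes the scope of the result. The proofs are in the Appendices.

## 2. Einstein's Theory on a Compact Background

We take the fields of Ref. [5], a metric and a scalar, and write $u=(g,\psi)$ with $\psi=\kappa\varphi$. We keep the cosmological constant $\lambda$, so that a compact background regulates the infrared without breaking covariance. On a closed connected four-manifold the Euclidean action is $S/\kappa^2$, where

$$
S[u]=\int\!\sqrt g\,\Big[-\tfrac12(R-2\lambda)+\tfrac12|d\psi|^2+\mathcal W(\psi)\Big]. \tag{2}
$$

Here $\mathcal W=\frac12m^2\psi^2+O(\psi^3)$ is a real entire function and $m^2>0$. We expand about $u_0=(g_0,0)$, where $\mathrm{Ric}(g_0)=\lambda g_0$.

For variations $(h,\chi)$ of the fields and for vector fields we use the bilinear forms

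$$
\langle(h,\chi),(h,\chi)\rangle_g=\int\!\sqrt g\,\Big[\tfrac14\big(h^{\mu\nu}h_{\mu\nu}-\tfrac12(\mathrm{tr}\,h)^2\big)+\chi^2\Big],\qquad (V,V)_g=\tfrac12\int\!\sqrt g\,V^\mu V_\mu . \tag{3}
$$

The first is DeWitt's form and is negative on pure traces. Let $\Delta=-\nabla^2$, and let $D_u\eta=L_\eta u$ be the gauge transformation generated by the vector field $\eta$. The gradient $X$ of $S$ and the adjoint of $D_u$ are

$$
\begin{aligned}
X(u)&=\big(2\,\mathrm{Ric}-2\lambda g-2\,d\psi\otimes d\psi-2\mathcal W g,\ \ \Delta\psi+\mathcal W'\big),\\
D_u^*(h,\chi)_\nu&=-\nabla^\mu h_{\mu\nu}+\tfrac12\nabla_\nu\,\mathrm{tr}\,h+2\chi\,\partial_\nu\psi .
\end{aligned} \tag{4}
$$

With $\Delta_L$ the Lichnerowicz Laplacian of $g$, put

$$
K_u=(\Delta_L-2\lambda)\oplus(\Delta+m^2). \tag{5}
$$

We drop the subscript $u$ at $u=u_0$. The linearized Ricci tensor and the gauge invariance of the linearized equations give

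$$
X'(u_0)=K-DD^*,\qquad KD=DQ_0,\qquad Q_0=D^*D=-\nabla^2-\lambda . \tag{6}
$$

Thus $K$ is the kinetic operator in Feynman's gauge and $Q_0$ is the ghost operator.

**We assume that $K$ is invertible.** Negative modes and isometries are allowed. By (6), the kernel of $Q_0$ is the algebra $\mathfrak k$ of Killing fields. We write $\Pi$ for the orthogonal projection onto $\mathfrak k$.

The assumption holds on the sphere. At unit radius the tensor eigenvalues of $K$ are $l(l+3)$ and $(l-1)(l+4)$ with $l\ge2$, and $l(l+3)-6$ with $l\ge0$ [19]. It also holds on every closed hyperbolic four-manifold, where $K$ and $Q_0$ are positive by a Bochner formula [20]. It excludes $\lambda=0$, since $(g_0,0)$ is an eigenvector of $K$ with eigenvalue $-2\lambda$.

## 3. Covariant Damping and the Sum of the Series

Let $\Sigma=\{w:|\arg(w-w_0)|<\theta\}$, where $0<\theta<\pi/2$ and the real number $w_0$ lies below the spectra of $K$ and $Q_0$. Given a function $d$, put

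$$
f(w)=\frac{1-d(w)}{w},\qquad \alpha=\sqrt{d/f}. \tag{7}
$$

We call $d$ a *damping factor* if $d$ and $f$ are holomorphic and zero-free in $\Sigma$, both are positive on its real axis, and $d$ falls faster than any power in $\Sigma$. Then $\alpha$ also falls faster than any power.

The Gaussian $d=e^{-w/\Lambda^2}$ qualifies on every background if $\theta$ is small. Ward's factor (1) qualifies when the spectra are positive: for $w_0>0$ and $\theta<\pi/4$, the argument of $w\ln(1+w/m^2)$ is less than $2\theta$ in modulus. As in the loop counting of Ref. [5], we hold $d$ fixed when expanding in $\kappa$.

We introduce a vector field $V$ and a source $\xi$ of the same tensor type as $u$. They are tied to $u$ by the covariant equation

$$
\Phi(u,V,\xi)\equiv X(u)+D_uV-\alpha(K_u)\,\xi=0 . \tag{8}
$$

The integral that we wish to define is

$$
\int\frac{\mathcal Du\,\mathcal DV\,\mathcal D\xi}{\mathrm{Vol\,Diff}}\ \delta(\Phi)\ \frac{\det f(Q)}{\det f(P)}\ e^{-I/\kappa^2}\,\mathcal O(u),\qquad I=S+\tfrac12(V,V)_g+\tfrac12\langle\xi,\xi\rangle_g . \tag{9}
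$$

The operators in the measure are the covariant extensions of $K$ and $Q_0$ given by

$$
P\,\delta u=\Phi'(u,V,\xi)\,(\delta u,\ D_u^*\delta u,\ 0),\qquad Q\eta=D_u^*D_u\eta+L_V\eta . \tag{10}
$$

To interpret (9), eliminate $\xi$. The action becomes

$$
I=S+\tfrac12(V,V)_g+\tfrac12\Big\langle X+D_uV,\ \frac fd(K_u)\,(X+D_uV)\Big\rangle_g . \tag{11}
$$

Every Einstein–scalar solution, with $V=0$, is a stationary point of (11) and has its usual action. The kinetic operator of $V$ is $1/d(Q_0)$, so $V$ has no pole. For Gaussian damping, $f$ and $f/d$ are regular and nonzero at $w=0$. Formally, therefore, (9) is Einstein's theory plus covariant terms that are local in the derivative expansion.

We now reduce (9) to an expression that has a precise meaning. Write $g=g_0(e\,\cdot,e\,\cdot)$ with $e=(g_0^{-1}g)^{1/2}$, and set

$$
\xi=b_g\zeta,\qquad b_g(h,\chi)=(\det e)^{-1/2}\big(h(e\,\cdot,e\,\cdot),\chi\big).
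$$

Then $\langle\xi,\xi\rangle_g=\langle\zeta,\zeta\rangle_{g_0}$. We fix the gauge by

$$
V=\mathcal V(u)+k,\qquad k\in\mathfrak k . \tag{12}
$$

Here $\mathcal V$ is $1-\Pi$ applied to a local holomorphic expression in $u$ and its first derivatives. We call the gauge *admissible* if $\mathcal V(u_0)=0$, if $\mathcal V$ commutes with the isometries of $g_0$, and if $Q_{\mathcal V}=\mathcal V'(u_0)D$ is an isomorphism from the Sobolev space $H^{t+2}$ to $H^t$ on $\mathfrak k^\perp$ for every $t$.

Feynman's gauge is $\mathcal V=D^*(u-u_0)$. It belongs to the usual family

$$
\mathcal V_\nu=-a^{-1}\big(\nabla^\mu\delta g_{\mu\nu}-\beta\,\nabla_\nu\,\mathrm{tr}\,\delta g\big).
$$

By the Hodge decomposition, these gauges are admissible for $a\neq0$, $\beta\ne1$ and $\beta\neq1-\lambda/\ell$, where $\ell$ runs over the positive eigenvalues of the scalar Laplacian. Any two of them are joined by an admissible path of complex parameters.

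Equations (8) and (12) determine $y=(u,V,\xi)$ as a function of $z=(\zeta,k)$ near $z=0$. Put $\omega=D_u^*\delta u-\delta V$. The change from $(\delta u,\delta V,\delta\xi)$ to $(\delta\Phi,\omega,\delta\xi)$ has Jacobian $\pm\det P$. On the surface $\Phi=0$, the measure in (9) is therefore the volume form of the coframe

$$
\Theta=\big(b_g^{-1}\delta\xi,\ f(Q)\,\omega\big),
$$

divided by $\det Pf(P)=\det(1-d(P))$. Dividing by the gauge group gives the Faddeev–Popov determinant of

$$
M(\delta z,\eta)=\Theta\big(y'(z)\,\delta z+L_\eta y\big),\qquad \eta\in\mathfrak k^\perp . \tag{13}
$$

We regard $M$ as an operator on pairs $(\delta\zeta,\ \delta k+\eta)$. The total Jacobian is

$$
J(z)=\frac{\det M}{\det(1-d(P))}. \tag{14}
$$

Both determinants are ordinary Fredholm determinants, as shown in Appendix 1.

In every admissible gauge, $I=S[u_0]+I_2(z)+U(z)$, where $U$ starts at cubic order and

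$$
I_2=\tfrac12\big\langle\zeta,(1-d(K))^{-1}\zeta\big\rangle_{g_0}+\tfrac12(k,k)_{g_0}. \tag{15}
$$

Choose real orthogonal eigenvectors $Ke_j=w_je_j$, each traceless, pure trace or scalar, with $\langle e_j,e_j\rangle=\pm1$. Choose an orthonormal basis $k_i$ of $\mathfrak k$. Let $\gamma$ be the law of

$$
x=\Big(\sum_j\nu_jx_je_j,\ \sum_i x'_ik_i\Big),\qquad \nu_j^2=\frac{1-d(w_j)}{\langle e_j,e_j\rangle}, \tag{16}
$$

where the $x_j$ and $x_i'$ are independent real standard Gaussians. The imaginary $\nu_j$ implement the usual rotations of the conformal and negative modes [21]. The measure $\gamma$ lives on $H^{-3}\oplus\mathfrak k$, whose norm we denote by $\|\cdot\|$. Dropping constant factors, we define

$$
\boxed{\ Z[\mathcal O](\kappa)=\int_{\kappa\|x\|<r}d\gamma(x)\ \mathcal O\big(u(\kappa x)\big)\,J(\kappa x)\,e^{-U(\kappa x)/\kappa^2}\ } \tag{17}
$$

The formal integral (9) only motivates this definition. All statements below are proved for (17).

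An *observable* $\mathcal O$ is a function of $u$ that is holomorphic near $u_0$ in some $H^s$. Products of fields and curvatures at arbitrary points, even coincident ones, are observables. We call $\mathcal O$ *invariant* if $\mathcal O'(u)D_u\eta=0$ for all $\eta$.

**Main result.** *Fix a background with $K$ invertible, a damping factor, an admissible gauge and an observable. For each sufficiently small $r>0$ there are constants $C_0$ and $C$ such that the following hold.*

**(i)** *The integral (17) converges absolutely for every $\kappa>0$, and $J(0)\ne0$. In Feynman's gauge the free propagator of $u$, with indices raised by the form (3), is*

$$
\kappa^2\,d(K)\,K^{-1}. \tag{18}
$$

**(ii)** *The coefficients $Z_L$ of its expansion in $\kappa^2$ are finite and independent of $r$. For all $L\geq0$ and $\kappa>0$,*

$$
|Z_L|\le C_0C^LL!,\qquad \Big|Z[\mathcal O](\kappa)-\sum_{l<L}Z_l\,\kappa^{2l}\Big|\le C_0C^LL!\,\kappa^{2L}. \tag{19}
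$$

**(iii)** *Let $Z_L(R)$ be the Gaussian integral for $Z_L$ restricted to $\|x\|<R$. Then*

$$
Z[\mathcal O](\kappa)=\sum_{L\ge0}\kappa^{2L}Z_L(r/\kappa),\qquad |\kappa^{2L}Z_L(r/\kappa)|\le C_0\,4^{-L}. \tag{20}
$$

**(iv)** *If $\mathcal O$ is invariant, every $Z_L$ is constant along any smooth path of admissible gauges. The values of $Z[\mathcal O]$ for two gauges on such a path, and for any two allowed radii, differ by $O(e^{-c/\kappa^2})$ with $c>0$.*

With $g=g_0+2\kappa h$, the inverse of the form (3) gives Feynman's numerator $\frac12(g_{\mu\rho}g_{\nu\sigma}+g_{\mu\sigma}g_{\nu\rho}-g_{\mu\nu}g_{\rho\sigma})$ for $h$. So (18) is the curved-space form of (1). The Taylor coefficients of $u(z)$ are tree graphs, $J$ supplies the regulated closed loops of undamped lines, and Wick contraction with $\gamma$ produces the remaining loops. No counterterm is used.

Since $Z[1]\to J(0)\ne0$, the normalized expectation $Z[\mathcal O]/Z[1]$ exists for small $\kappa$ and has the same exponentially small ambiguity.

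## 4. Some Consequences

### 4.1 The one-loop term is Einstein's

Appendix 1 gives

$$
J(0)=(-f(0))^{\dim\mathfrak k}\,\frac{\det'(1-d(Q_0))}{\det(1-d(K))},
$$

where the prime omits zero modes. Restoring the Gaussian normalization $\prod_j|\nu_j|$, we find that the one-loop partition function has modulus

$$
\frac{|\det'(1-d(Q_0))|}{|\det(1-d(K))|^{1/2}}, \tag{21}
$$

apart from the Killing zero-mode factor.

Take $d=e^{-w/\Lambda^2}$. Let $T$ be $K$ or $Q_0$, with $\mathrm{Tr}\,e^{-tT}\sim a_0t^{-2}+a_2t^{-1}+\cdots$. The positive eigenvalues contribute to $\ln|\det'(1-e^{-T/\Lambda^2})|$ the Mellin integral

$$
-\frac1{2\pi i}\int ds\ \Gamma(s)\,\zeta_R(s+1)\,\zeta_T(s)\,\Lambda^{2s}.
$$

Here $\zeta_R$ is Riemann's function and $\zeta_T$ is the zeta function of these eigenvalues. We move the contour past $s=2,1,0$, use $\Gamma(s)\zeta_R(s+1)=s^{-2}+O(1)$, and add the finitely many negative modes. This gives

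$$
\ln|{\det}'(1-e^{-T/\Lambda^2})|=-\zeta_R(3)\,a_0\Lambda^4-\zeta_R(2)\,a_2\Lambda^2+\ln|\mathrm{Det}'(T/\Lambda^2)|+O(\Lambda^{-2}), \tag{22}
$$

with $\mathrm{Det}$ the zeta-regularized determinant. So (21) reproduces the standard graviton, scalar and ghost determinants, up to local power terms. The auxiliary fields add no propagating modes at this order.

### 4.2 The unrearranged series can diverge

The factorial in (19) is optimal, even for invariant observables of the metric alone. Let $O=\mathrm{Vol}(g)-\mathrm{Vol}(g_0)$. Its linear part is $-2\langle(g_0,0),\delta u\rangle$. By (18), its variance is $\kappa^2v_0$, with

$$
v_0=2\,\mathrm{Vol}(g_0)\,d(-2\lambda)/\lambda\neq0 .
$$

For any signs $s_n=\pm1$, the function $\mathcal O=\sum_{n\ge1}s_nO^{2n}$ is an invariant observable. Its coefficient $Z_L$ equals $s_LJ(0)(2L-1)!!\,v_0^L$ plus a quantity that depends only on $s_1,\dots,s_{L-1}$. Choosing the signs one after another, we can arrange that

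$$
|Z_L|\ge|J(0)|\,|v_0|^L\,L!\qquad\text{for all }L\ge1 .
$$

The ordinary loop expansion therefore does not converge in general. It is still accurate to $O(e^{-c/\kappa^2})$ when truncated near order $1/(C\kappa^2)$, and its rearrangement (20) converges.

### 4.3 The original rules in flat space

Consider the rules of Ref. [5] on $\mathbb R^4$: Feynman's vertices and the propagators (1), with a regulator mass on the graviton and ghost lines. Let $\Gamma_N^{(L)}$ be the $L$-loop one-particle irreducible function with $N\geq1$ legs. For external momenta in a bounded set, Appendix 3 shows that

$$
|\Gamma_N^{(L)}|\le C_N^{\,L+1}\,L!\ \kappa^{2L+N-2}, \tag{23}
$$

where $C_N$ depends on the propagators and on that set. This strengthens the finiteness theorem of Ref. [5] in its own setting. It makes no claim of gauge invariance for those rules.

## 5. Conclusions

Propagators that fall faster than any power are compatible with general covariance and with finiteness at all orders. In the theory (17) the loop coefficients of invariant observables are gauge independent and grow at most factorially. A convergent rearrangement sums them with an exponentially small ambiguity.

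The result has definite limits. We have added to Einstein's action the terms in (11) and a measure factor. Some addition is needed, given the divergences of Refs. [2,3], and the answers depend on the choice of $d$. The constants are not uniform as the damping scale or the volume grows, so we neither remove the damping nor reach flat space in the covariant theory. The integral covers a neighborhood of one saddle point. We do not prove Borel summability or Lorentzian unitarity.

## Appendix 1: Holomorphy of the Integrand

Here $H^t$ denotes the complex Sobolev space of integer order $t$, defined with $g_0$. Statements hold on a ball whose radius may depend on the indices, and only finitely many indices are needed at a time. We use the holomorphic implicit function theorem and three standard facts:

- Multiplication $H^s\times H^t\to H^t$ is bounded for $s\ge3$ and $|t|\le s$.
- The inclusion $H^{t+n}\to H^t$ has singular values $O(j^{-n/4})$, so it is trace class for $n\ge5$.
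- The determinant $\det(1+T)$ is holomorphic in the trace class operator $T$ [22].

The eigenbases of $K$ and $Q_0$ may be taken orthogonal in every $H^t$. Traces and determinants computed in them do not depend on $t$.

**Functions of operators.** Let $T_0$ be $K$ or $Q_0$. Let $\Gamma$ be the boundary of a smaller sector inside $\Sigma$ whose interior contains the spectrum. Outside that sector, the spectral theorem bounds $(w-T_0)^{-1}$ uniformly from $H^t$ to $H^{t+2}$, and by $O(1/(1+|w|))$ on $H^t$. If $T-T_0$ is small as a map $H^{t+2}\to H^t$, the Neumann series gives the same bounds for $T$. Hence

$$
F(T)=\frac1{2\pi i}\int_\Gamma F(w)\,(w-T)^{-1}dw
$$

is bounded on $H^t$ and holomorphic in $T$ whenever $F$ is holomorphic and $O(1/|w|)$ in $\Sigma$.

If $F$ falls faster than any power, write $F(T)=(T-w_0)^{-n}F_n(T)$ with $F_n=(w-w_0)^nF$. Taking $n=3$ shows that $F(T)$ is trace class on $H^t$. If the smallness holds at $t=t_0,t_0+2,\dots,t_1$, a larger $n$ shows that $F(T)$ maps $H^{t_0}$ into $H^{t_1+2}$. The dependence on $T$ is holomorphic in both norms.

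For $u\in H^{s+2}$ and $V\in H^{s+1}$, the coefficients of $K_u$ and $Q$ lie in $H^s$. Near the background the smallness condition then holds for all $|t|\le s$. In particular $\alpha(K_u):H^{-s}\to H^{s+2}$ is holomorphic in $u$, and so is the map

$$
\Phi:\ H^{s+2}\times H^{s+1}\times H^{-s}\to H^s
$$

in all its arguments.

The operator $P:H^{s+2}\to H^s$ is a derivative of $\Phi$, so it is holomorphic too. By (6) it equals $K$ at the background. Thus $d(P)$ is trace class, and $\det(1-d(P))$ is holomorphic and nonzero nearby. No expansion of the variation of $\alpha(K_u)$ in commutators is needed.

**Solving the constraint.** Insert (12) into (8). The derivative with respect to $u$ at the background is $K-DE$, where $E=D^*-\mathcal V'(u_0)$ has range in $\mathfrak k^\perp$. From (6) and $ED=Q_0-Q_{\mathcal V}$ we get

$$
(K-DE)\,(1+DQ_{\mathcal V}^{-1}E)=K .
$$

The second factor is invertible, because $1+Q_{\mathcal V}^{-1}ED=Q_{\mathcal V}^{-1}Q_0$ is invertible on $\mathfrak k^\perp$. So $K-DE$ is an isomorphism $H^{s+2}\to H^s$.

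For any $s\ge q\ge3$, the implicit function theorem now gives a holomorphic solution $u(z)\in H^{s+2}$ for $z$ near $0$ in $H^{-q}\oplus\mathfrak k$. By uniqueness, the solutions for different indices agree near $0$ and commute with the isometries of $g_0$. To first order,

$$
\delta u=\delta u_F+DQ_{\mathcal V}^{-1}E\,\delta u_F,\qquad V=D^*\delta u_F+k,\qquad \delta u_F=K^{-1}\alpha(K)\zeta . \tag{24}
$$

The pure gauge term drops out of the Hessian of $S$. The quadratic part of $S+\frac12(V,V)_g$ is therefore

$$
\hat I_2=\tfrac12\langle\delta u_F,K\delta u_F\rangle+\tfrac12(k,k)=\tfrac12\Big\langle\zeta,\frac{d(K)}{1-d(K)}\zeta\Big\rangle+\tfrac12(k,k).
$$

Adding $\frac12\langle\zeta,\zeta\rangle$ gives (15). The remainder $U=S+\frac12(V,V)_g-S[u_0]-\hat I_2$ is holomorphic on $H^{-q}\oplus\mathfrak k$ near $0$ and is $O(\|z\|^3)$. The covariance of $\delta u_F$ under $\gamma$ is $\alpha^2(1-d)/K^2=d/K$, which proves (18).

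**The operator $M$.** Let $z\in H^{-q}\oplus\mathfrak k$ and $t\ge q+7$, and put $\mathcal H_j=H^{-q-1-j}\oplus H^{t-j}$. We claim that $M-1$ maps $\mathcal H_6$ into $\mathcal H_0$ holomorphically. Its columns are as follows.

- On $\delta\zeta$ it gives $\big(b_g^{-1}(b'_g\,\delta g)\zeta,\ f(Q)\omega\big)$. This depends on $\delta\zeta$ only through $\delta u$ and $\delta V$, which are bounded in any prescribed Sobolev norm by any prescribed negative norm of $\delta\zeta$.
- On $\eta$ we have $\omega=Q\eta$, so it gives $\big(b_g^{-1}L_\eta\xi,\ -d(Q)\eta\big)$. The first entry lies in $H^{-q-1}$ for $\eta\in H^{t-6}$, and the second is smoothing.
- On $\delta k$ it has finite rank, with range in $\mathcal H_0$.

This proves the claim. Hence $M-1$ is trace class on $\mathcal H_0$, and $\det M$ is holomorphic.

At $z=0$ the operator $M$ is block triangular. Its diagonal blocks are $1$ on $\delta\zeta$, $-f(0)$ on $\mathfrak k$, and $1-d(Q_0)$ on $\mathfrak k^\perp$. This gives the value of $J(0)$ used in Section 4.1 and shows that $M$ is invertible near $z=0$.

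## Appendix 2: Proof of Gauge Independence

The argument is an infinitesimal Gaussian change of variables of the kind studied in Ref. [23]. Appendix 1 allows us to raise $q$, $s$ and $t$ as far as needed. The infinitesimal covariance identities hold for real smooth fields, and they extend to our complex fields by holomorphy and density.

**A change of gauge as a flow.** Let $\mathcal V_\tau$ be a smooth path of admissible gauges, with solutions $y_\tau(z)$. Define $\varepsilon(z)\in\mathfrak k^\perp$ by

$$
(1-\Pi)L_\varepsilon V-\mathcal V_\tau'(u)D_u\varepsilon=(\partial_\tau\mathcal V_\tau)(u).
$$

The operator on the left is a small perturbation of $-Q_{\mathcal V}$. So $\varepsilon$ is holomorphic in $z$, as regular as we wish, and vanishes at $z=0$.

Under the gauge transformation $\varepsilon$, the variable $\zeta=b_g^{-1}\xi$ changes by

$$
\Omega\zeta=b_g^{-1}\big[L_\varepsilon(b_g\zeta)-(b_g'\,L_\varepsilon g)\,\zeta\big].
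$$

The first-order operator $\Omega$ is antisymmetric for $\langle\cdot,\cdot\rangle_{g_0}$, because $\langle\xi,\xi\rangle_g$ is invariant. Its coefficients depend on $z$ only through $u$ and $\varepsilon$.

The vector $\partial_\tau y-L_\varepsilon y$ satisfies the linearizations of both (8) and (12). It therefore equals $y'(z)v$, where $v$ consists of its $\zeta$ and $k$ components:

$$
v=-(\Omega\zeta,\ \Pi L_\varepsilon V).
$$

With $\mathcal D=\partial_\tau-v\cdot\nabla_z$ this reads

$$
\mathcal Dy=L_\varepsilon y . \tag{25}
$$

In particular, $\mathcal D$ annihilates invariant observables and $S+\frac12(V,V)_g$. Since $\hat I_2$ does not depend on $\tau$, it follows that $\mathcal DU=v\cdot\nabla\hat I_2$.

**Variation of $M$.** Put $\hat\Omega=\Omega\oplus L_\varepsilon$. For a tangent vector $Y$ that may depend on $\tau$ and $z$, the covariance of $\Theta$ and (25) give

$$
\mathcal D\,[\Theta(Y)]=\hat\Omega\,\Theta(Y)+\Theta(\mathcal DY-L_\varepsilon Y).
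$$

For $Y=y'\delta z$, differentiating (25) in $z$ gives

$$
\mathcal DY-L_\varepsilon Y=y'(v'\delta z)+L_{\varepsilon'\delta z}\,y .
$$

For $Y=L_\eta y$ we have $\mathcal DY-L_\varepsilon Y=-L_{[\varepsilon,\eta]}y$. The Killing part of $[\varepsilon,\eta]$ acts within the slice, because equivariance gives $L_{k'}y=y'(L_{k'}z)$ for $k'\in\mathfrak k$. Thus $\mathcal DM=\hat\Omega M+MB$, where

$$
B(\delta z,\eta)=\Big(v'\delta z-L_{\Pi[\varepsilon,\eta]}z,\ \ \varepsilon'\delta z-(1-\Pi)[\varepsilon,\eta]\Big).
$$

Consequently

$$
\mathcal D\ln\det M=\mathrm{Tr}\,M^{-1}[\hat\Omega,M-1]+\mathrm{Tr}\,(B+\hat\Omega). \tag{26}
$$

The first trace vanishes by cyclicity. Indeed, $\hat\Omega:\mathcal H_0\to\mathcal H_1$ is bounded, $M-1:\mathcal H_1\to\mathcal H_0$ is trace class, and $M^{-1}$ commutes with $M-1$.

In $B+\hat\Omega$ the unbounded terms cancel. Each remaining block has finite rank or depends on $\delta\zeta$ only through a smoothing map, so the sum is trace class. Its diagonal blocks are:

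- on $\delta\zeta$, the map $T_1\delta\zeta=-(\partial_\zeta\Omega\cdot\delta\zeta)\,\zeta$;
- on $\mathfrak k$, the matrix $\partial_kv_k+\Pi L_\varepsilon\Pi$, where $v_k=-\Pi L_\varepsilon V$;
- on $\mathfrak k^\perp$, zero.

Killing fields preserve the form $(\cdot,\cdot)_{g_0}$, so

$$
\mathrm{tr}\,\Pi L_\varepsilon\Pi=-\sum_i(k_i,L_{k_i}\varepsilon)=\sum_i(L_{k_i}k_i,\varepsilon)=0 .
$$

Equation (26) becomes

$$
\mathcal D\ln\det M=\mathrm{div}\,v,\qquad \mathrm{div}\,v\equiv\mathrm{Tr}\,T_1+\mathrm{tr}\,\partial_kv_k .
$$

Covariance also gives $\mathcal D\,d(P)=[L_\varepsilon,d(P)]$. The operator $P$ is close to $K$ on any prescribed finite range of high Sobolev levels, so $d(P)$ is smoothing there. The same cyclicity argument then gives $\mathcal D\det(1-d(P))=0$.

For invariant $\mathcal O$, the integrand $F=\mathcal OJe^{-U/\kappa^2}$ therefore satisfies

$$
\partial_\tau F=v\cdot\nabla F+\big(\mathrm{div}\,v-\kappa^{-2}\,v\cdot\nabla\hat I_2\big)F . \tag{27}
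$$

**Integration by parts.** Set $z=\kappa x$. At each order in $\kappa$, (27) involves finitely many homogeneous Taylor terms of $F$, $\Omega$ and $v_k$. Each Taylor term of $\Omega$ is antisymmetric. It suffices to show that the right side of (27) has zero $\gamma$-expectation when $F$, $\Omega$ and $v_k$ are such polynomials.

Let $\pi_n$ project onto $e_1,\dots,e_n$, and put $v^{(n)}=(-\pi_n\Omega\pi_n\zeta,\ v_k)$. Integration by parts in the finitely many variables $x_1,\dots,x_n,x'_i$ gives

$$
\int d\gamma\,\Big[v^{(n)}\!\cdot\nabla F+\Big(\sum_a\partial_av^{(n)}_a-\kappa^{-2}\,v^{(n)}\!\cdot\nabla I_2\Big)F\Big]=0 ,
$$

where $a$ runs over the corresponding coordinates of $z$. Antisymmetry gives $\langle\zeta,\pi_n\Omega\pi_n\zeta\rangle=0$ and $\mathrm{Tr}\,\pi_n\Omega\pi_n=0$. The first identity replaces $I_2$ by $\hat I_2$. The second leaves only the truncation of $\mathrm{div}\,v$ in the sum over $a$.

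As $n\to\infty$, $v^{(n)}$ tends to $v$ in $H^{-4}\oplus\mathfrak k$, where $F$ and $\hat I_2$ are differentiable. The truncations of $T_1$ converge in trace norm. All terms are bounded by a fixed polynomial in $\|x\|$, so dominated convergence applies. We conclude that $\partial_\tau Z_L=0$ for every $L$.

## Appendix 3: Proof of the Bounds to All Orders in $\kappa$

We use Laplace's method for Gaussian measures (compare Ref. [24]), keeping track of the dependence on the order.

**The covariant theory.** The $\nu_j$ are bounded, and Weyl's law gives $\sum_j(1+|w_j|)^{-3}<\infty$. Evaluating the product of one-dimensional integrals shows that

$$
c_\sigma=\int e^{\sigma\|x\|^2}d\gamma<\infty
$$

for some $\sigma>0$. By Appendix 1 we can choose $\rho>0$ so that $\mathcal OJ$ and $U$ are holomorphic on a neighborhood of the complex ball $\|z\|\le\rho$, and on this ball

$$
|\mathcal OJ|\le A,\qquad |U(z)|\le\tfrac12\sigma\|z\|^2 .
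$$

Let $0<r\le\rho/2$. For fixed $x$, consider

$$
\phi_x(\kappa)=(\mathcal OJ)(\kappa x)\,e^{-U(\kappa x)/\kappa^2}=\sum_np_n(x)\,\kappa^n .
$$

This function is holomorphic for $|\kappa|\le\rho/\|x\|$, because $U$ starts at cubic order. On that disc it is bounded by $Ae^{\sigma\|x\|^2/2}$. This proves the absolute convergence in (i). Cauchy's estimate gives

$$
|p_n(x)|\le A\,(\|x\|/\rho)^n\,e^{\sigma\|x\|^2/2}. \tag{28}
$$

Each $p_n$ is a polynomial of parity $(-1)^n$, so odd terms integrate to zero over any ball centered at the origin. The coefficients in the main result are

$$
Z_L=\int p_{2L}\,d\gamma,\qquad Z_L(R)=\int_{\|x\|<R}p_{2L}\,d\gamma .
$$

For $\kappa\|x\|<r$, the bound (28) gives $|p_n|\kappa^n\le A\,2^{-n}e^{\sigma\|x\|^2/2}$. We may therefore integrate the Taylor series term by term, which proves (iii).

Next we claim that for every $x$,

$$
\Big|\mathbf 1_{\kappa\|x\|<r}\,\phi_x(\kappa)-\sum_{n<2L}p_n\kappa^n\Big|\le2A\,(\kappa\|x\|/r)^{2L}\,e^{\sigma\|x\|^2/2}. \tag{29}
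$$

Inside the ball this follows by summing (28) over $n\ge2L$. Outside the ball, use $(\kappa\|x\|/\rho)^n\le2^{-n}(\kappa\|x\|/r)^{2L}$ for $n<2L$.

Now $\|x\|^{2L}\le L!\,(2/\sigma)^Le^{\sigma\|x\|^2/2}$. Integrating (28) and (29) gives (19), with

$$
C_0=2Ac_\sigma,\qquad C=\frac{2}{\sigma r^2}.
$$

For $L=\lfloor1/(C\kappa^2)\rfloor\ge1$, the remainder in (19) is at most $C_0L!/L^L\le C_0\,e\sqrt L\,e^{-L}$. Two functions that obey (19) with the same coefficients therefore differ by $O(e^{-c/\kappa^2})$. Together with Appendix 2, this proves (iv).

**The flat-space rules.** The interaction in Ref. [5] has the form $\kappa^{-2}\mathcal L_{\rm int}(\kappa j)$. Here $j$ lists the finitely many components of the fields and of their first two derivatives, and $\mathcal L_{\rm int}$ is a convergent power series starting at cubic order. The moduli of the coefficients in the $n$-leg vertices therefore sum to at most $n!\,c_1^n\,\kappa^{n-2}$ for some $c_1$.

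With positive masses, the propagators (1) are Schwartz functions. So the position-space covariances of the components of $j$ are bounded and integrable. In a connected graph, fix one vertex at the origin and choose a spanning tree. Bound the tree lines by their $L^1$ norms and all other lines by their suprema. Absorb these norms and the external momentum factors into $c_1$.

The sum of the moduli of the graphs is then bounded by the corresponding sum in a zero-dimensional model. That model has one standard Gaussian variable $x$ and the weight

$$
\exp\Big[\kappa^{-2}\sum_{n\ge3}\big(c_1\kappa(x+y)\big)^n\Big],
$$

where $y$ marks the external legs. All its graphs are positive. Hence $|\Gamma_N^{(L)}|$ is at most $N!\,\kappa^{n}$ times the coefficient of $\kappa^n$, with $n=2L+N-2$, in the expectation of this weight at $y=1$.

Apply Cauchy's estimate on the circle $|\kappa|=\rho_1/(1+|x|)$, with $\rho_1$ so small that the exponent is at most $(1+|x|)^2/8$ in modulus. The coefficient is then bounded by

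$$
\rho_1^{-n}\ \mathbb E\Big[(1+|x|)^n\,e^{(1+|x|)^2/8}\Big]\le c_2^{\,n+1}\,\Gamma(1+n/2).
$$

For fixed $N$, $\Gamma(L+N/2)$ is at most a constant times $2^LL!$. This proves (23).
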